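\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
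\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfcor}{\paragraph{Proof of corollary}}{\hfill$\square$\par\medskip}
\newenvironment{pfmainthm}{\paragraph{Proof of main theorem}}{\hfill$\square$\par\medskip}

\title{The Fano $6$-folds extending\\ a hyperelliptic K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Coughlan asserts that a hyperelliptic K3 surface with $10\times\frac12$ points extends uniquely to a quasismooth Fano $6$-fold. We give a short construction of his $6$-fold, based on a parity test for polynomials. It also shows that the theorem is false as stated: the $6$-fold moves in a $1$-parameter family, and no extension is quasismooth. We prove a corrected theorem.
\end{abstract}

\section{Introduction}
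Let $T$ be the double cover of $\PP^1\times\PP^1$ branched in two nonsingular curves of bidegrees $(3,1)$ and $(1,3)$ that meet transversally. It carries a Weil divisor $A$, with $2A$ the pullback of $\Oh(1,1)$, whose graded ring $R=R(T,A)$ embeds it as a quasismooth surface $T\subset\PP(2^4,3^4,4)$ with $10\times\frac12$ points. These are the hyperelliptic K3 surfaces of Coughlan \cite{C2}. He constructs a $6$-fold
\begin{equation}\label{eq!tower}
W\subset\PP(1^4,2^4,3^4,4)\quad\text{with}\quad T=W\cap H_1\cap H_2\cap H_3\cap H_4,
\end{equation}
the $H_i$ being the hyperplanes of weight $1$. His Main Theorem 1.1 asserts that exactly one quasismooth Fano $6$-fold satisfies (\ref{eq!tower}).

Our aim is a simpler proof. \emph{We do not prove the assertion as it stands, because it is false for every $T$.} The $6$-fold exists, but it is neither unique nor quasismooth. We prove this, and we determine how far uniqueness fails.

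An \emph{extension} of $R$ is a graded ring $\cR$, free over a polynomial ring $\CC[x]$ in some variables of weight $1$, together with an identification $\cR/(x)=R$. Isomorphisms of extensions must induce the identity on $R$. When there are four variables we call $W=\Proj\cR$ an extension of $T$. It is \emph{degenerate} if its restriction to some line in $\Spec\CC[x]=\AA^4$, with coordinate $x$, is trivial modulo $x^2$. For example, cones are degenerate.

\begin{mainthm}\label{thm!main} Let $T\subset\PP(2^4,3^4,4)$ be any K3 surface as above.
\begin{enumerate}
\item[(I)] For each $\ka\in\CC$ there is a nondegenerate extension $W_\ka$ of $T$. It is a normal, projectively Gorenstein Fano $6$-fold with $-K=4A$, and it satisfies (\ref{eq!tower}). It is quasismooth along $T$, and its orbifold points are $10\times\frac12$ points.
\item[(II)] Every nondegenerate extension of $T$ is isomorphic to $W_\ka$ for exactly one $\ka$.
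\item[(III)] No quasismooth Fano $6$-fold satisfies (\ref{eq!tower}).
\end{enumerate}
\end{mainthm}
Here Fano means normal with $-K$ ample; we do not classify the singularities away from $T$. Coughlan's $6$-fold is $W_0$. Its singularities do not prevent its use as a key variety:

\begin{cor}\label{cor!surfaces} A general complete intersection of type $(1,1,1,2)$ in $W_\ka$ is a nonsingular surface of general type with $p_g=1$, $q=0$ and $K^2=2$.
\end{cor}

As in \cite{C2}, we project from a $\frac12$ point (Sections \ref{sec!K3} and \ref{sec!proj}). One must then find the sextics containing the image of a map $\PP^5\to\PP(1^4,2^3,3^2)$. Coughlan does so by solving six linear systems over a polynomial ring, with a $4\times7$ coefficient matrix. We observe instead that the quadratic part of the map is a family of Whitney umbrellas. A polynomial therefore descends to its image exactly when it is even along the double line. This test produces all the sextics and classifies the maps (Section \ref{sec!extend}). We also prove that the projection can be reversed, a step assumed in \cite{C2}. Section \ref{sec!sing} finds the singular points. Quasismoothness is not examined in the proof given in \cite{C2}.

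The strategy of projecting, extending and unprojecting is Coughlan's \cite{C1,C2}, and so is the map (\ref{eq!Phi}) for $\ka=0$. In \cite{C1} he credits Stevens with first observing such a $6$-fold, for the Klein quartic. The projection is of Reid's Type IV \cite{R1}, and we reverse it using the adjunction sequence of Papadakis and Reid \cite{PR}. The local model in Proposition \ref{prop!triple} is the triple parallel unprojection of \cite{R2}. Viewing extensions as deformations of the affine cone goes back to Pinkham; see \cite{W}. Dias, Rito and Urz\'ua \cite{DRU} showed that the Godeaux surfaces of \cite{C2} have at most $7$ moduli, out of the $8$ found in \cite{DR}. We have not investigated whether $\ka$ supplies the missing one.

\section{The graded ring of the K3 surface}\label{sec!K3}
We work over $\CC$, and use standard facts about Cohen--Macaulay and Gorenstein rings from \cite{BH}.

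Let $f$, $g$ be the equations of the branch curves, of bidegrees $(3,1)$, $(1,3)$ in $(s_1,s_2;t_1,t_2)$. Then $R$ is the subring of $\CC[s_i,t_i,u,v]/(u^2-f,v^2-g)$ generated by the entries of
\[
\begin{pmatrix}y_0&y_1&z_1\\ y_2&y_3&z_3\\ z_2&z_4&w\end{pmatrix}
=\begin{pmatrix}t_1\\t_2\\v\end{pmatrix}\begin{pmatrix}s_1&s_2&u\end{pmatrix},
\]
where $y_i$, $z_i$, $w$ have weights $2$, $3$, $4$. It is the sum of the modules of twisted sections of $\Oh$, $\Oh(0,1)$, $\Oh(1,0)$, $\Oh$ on the quadric, so it is Cohen--Macaulay. Since $T$ is a quasismooth K3 surface, $R$ is a normal domain with $\omega_R=R$.

The monomials of $R$ that have degree at most $1$ in each of $u$, $v$ form a basis. Each of them occurs exactly once in the list
\begin{align}
&y_0^iy_1^jy_2^k\cdot\{1,\ z_1,\ z_2,\ z_1z_2\},\label{eq!first}\\
&y_1^jy_2^ky_3^l\cdot\{y_3,\ z_3,\ z_4,\ w\},\qquad i,j,k,l\ge0.\label{eq!second}
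\end{align}

We now choose a centre of projection. The branch curves are the graphs of cubic maps $s\mapsto t$ and $t\mapsto s$. The nodes are the ten fixed points of the composite, and their multipliers $\la$ differ from $1$ by transversality. The fixed point formula $\sum1/(1-\la)=1$ \cite[\S12]{M} shows that some node has $\la\ne9$. Put that node at $s_1=t_1=0$.

After scaling, the linear parts of $f$, $g$ in the chart $s_2=t_2=1$ are $(t_1-\al s_1)/\De$ and $(s_1-\be t_1)/\De$, where $\al\be=\la$ and
\[\De=1-\al\be\ne0.\]
Replacing $s_2$, $t_2$ by $s_2+\gam s_1$, $t_2+\gam't_1$ changes the coefficients of $s_1t_1$ in $f$, $g$ by $(3\gam-\al\gam')/\De$ and $(3\gam'-\be\gam)/\De$. As $\al\be\ne9$, we can make both coefficients zero. The relations $z_1^2=t_1^2f$ and $z_2^2=s_1^2g$ then read
\begin{equation}\label{eq!Tprime}
\begin{gathered}
z_1^2=y_1^2(y_1-\al y_2)/\De+Q_1,\qquad z_2^2=y_2^2(y_2-\be y_1)/\De+Q_2,\\
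\text{with}\quad Q_1,Q_2\in\left<y_0^3,\ y_0^2y_1,\ y_0^2y_2,\ y_0y_1y_2\right>.
\end{gathered}
\end{equation}

\section{Projecting an extension to a complete intersection}\label{sec!proj}
Let $\cR$ be an extension in any number of variables, possibly none. It is a normal Gorenstein domain because $R$ is, and $\Spec\cR$ is smooth along the punctured cone over $T$. Lift the nine generators of $R$ to homogeneous elements of $\cR$. Then (\ref{eq!first}) and (\ref{eq!second}) form a $\CC[x]$-basis of $\cR$. Put
\[\La=\CC[x,y_1,y_2],\qquad S=\La[y_0],\qquad M=\CC[x,u,v],\]
where from now on $u$, $v$ have weight $1$.

Let $P\in\Spec\cR$ be the point where $y_3=1$ and all other coordinates vanish. On the slice $y_3=1$, the functions $x$, $u=z_3$, $v=z_4$ are local coordinates at $P$, and $-1\in\CC^\times$ changes their signs. So a homogeneous $h\in\cR$ expands as a power series in $x,u,v$ with the parity of $\deg h$. Define
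\[N_k=\left<h\text{ homogeneous}:\ord h\ge\deg h-2k\right>,\]
and let $\ini_k\colon N_k\to M$ take $h$ to its term of order $\deg h-2k$. These maps respect products, and $\ker\ini_k=N_{k-1}$ by parity.

We have $y_0,y_1,y_2\in N_0$ and $y_3,z_3,z_4,w\in N_1$. The linear terms of $z_1$, $z_2$ involve only $x$. Subtracting $y_3$ times these terms, we arrange that $z_1,z_2\in N_0$. Write
\[\cB=N_0,\qquad\Phi=\ini_0\colon\cB\to M.\]

\begin{lemma}\label{lem!proj} The ring $\cB$ is normal and equals $S[z_1,z_2]/(E_1,E_2)$, for sextics $E_i\in z_i^2+Sz_1+Sz_2+S$ that reduce to (\ref{eq!Tprime}) modulo $(x)$. Also $N_1=\cB+\La\left<y_3,z_3,z_4,w\right>$, and $\ini_1$ identifies $N_1/\cB$ with $M(-2)$.
\end{lemma}
\begin{pf} Modulo $(x)$, the map $\Phi$ sends $y_0,y_1,y_2$ to $0$, $u^2+\al v^2$, $\be u^2+v^2$, and $\ini_1$ sends $y_3,z_3,z_4,w$ to $1,u,v,uv$. Hence $\ini_{l+1}$ takes the monomials (\ref{eq!second}) with a given $l$ to a $\CC[x]$-basis of $M$. For $k\ge0$ it follows that $N_k$ has as basis the monomials (\ref{eq!first}) together with those in (\ref{eq!second}) having $l<k$. Expanding $z_i^2\in N_0$ in this basis gives $E_i$. Finally, $\cB$ is the intersection of $\cR$ with the ring of the valuation $\ord-\deg$, so it is normal.
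\end{pf}

When calculating in $M$ we omit $\Phi$ from the notation. Changing the lifts of $z_3$, $z_4$ translates $u$, $v$ by linear forms in $x$, and we may add quadratic forms in $x$ to the $y_i$. There is exactly one way to use this freedom so that
\begin{equation}\label{eq!y}
y_0=bu+cv,\qquad y_1=u^2+\al v^2+2\De av,\qquad y_2=\be u^2+v^2+2\De du
\end{equation}
in $M$. The linear forms $a,b,c,d\in\CC[x]$ are therefore invariants of the extension. They depend only on $\cR/(x)^2$, and they commute with restriction to linear subspaces. Likewise $\Phi(z_1)$ and $\Phi(z_2)$ are well defined modulo $\Phi(S)$.

Write the last two equations of (\ref{eq!y}) as
\begin{equation}\label{eq!H}
\begin{pmatrix}y_1\\y_2\end{pmatrix}=
\begin{pmatrix}u&\al v+2\De a\\ \be u+2\De d&v\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}.
\end{equation}
The determinant of this matrix is
\[H=\De\big((u-2\al d)(v-2\be a)-4ad\big),\]
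and $M$ is free over $\La$ with basis $1,u,v,H$.

\begin{lemma}\label{lem!z} After adding elements of $S$ to $z_1$, $z_2$, we have
\[z_1=uy_1+aH+r_1u+r_2v,\qquad z_2=vy_2+dH+r_3u+r_4v\]
in $M$, where the $r_i$ are quadratic forms in $x$.
\end{lemma}
\begin{pf} Since $z_1\equiv uy_1$ and $z_2\equiv vy_2$ modulo $(x)$, this holds with some linear forms $a'$, $d'$ as the coefficients of $H$. Modulo $y_2$ and $(x)^2$, the equation $\Phi(E_1)=0$ says that $z_1^2\in\La+\La u$. But there
\[z_1^2=y_1^2u^2+2a'y_1uH=y_1^2(y_1/\De-2av+2\al du)+2a'y_1^2v.\]
So $a'=a$, and symmetrically $d'=d$.
\end{pf}

\section{Constructing and classifying the $6$-folds}\label{sec!extend}
In this section $x=(a,b,c,d)$ are independent variables, and $\Phi\colon S\to M$ is given by (\ref{eq!y}).

\subsection{A parity test}
Put $m=a/c$ and $n=d/b$. For $h\in M$, make the substitution
\begin{equation}\label{eq!line}
u=b(m+\al n)+c\rho,\qquad v=c(n+\be m)-b\rho,
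\end{equation}
and write the result as $\bar h+\rho\,\delta h$, with $\bar h$ and $\delta h$ even in $\rho$. Note that $\delta(hh')=\bar h\,\delta h'+\bar h'\,\delta h$.

\begin{lemma}\label{lem!parity} An element $h\in M$ lies in $\Phi(S)$ if and only if $\delta h=0$.
\end{lemma}
\begin{pf} First invert $bc$. Set $U=u-b(m+\al n)$, $V=v-c(n+\be m)$ and $\sigma=bU+cV$, $\tau=bU-cV$. Up to adding functions of $x$,
\[y_0=\sigma,\quad y_1=U^2+\al V^2+2(m+\al n)\sigma,\quad y_2=\be U^2+V^2+2(n+\be m)\sigma.\]
So $\Phi(S)$ is generated over $\CC[x,1/bc]$ by $\sigma,U^2,V^2$, or equivalently by $\sigma,\sigma\tau,\tau^2$. It consists of the polynomials that are even in $\tau$ on the line $\sigma=0$, and (\ref{eq!line}) parametrises that line. This proves the lemma over $bc\ne0$.

Over a point with $b=0$, $cd\ne0$, we recover $v$ from $y_0$ and then $u$ from $y_2-\be y_1$. So $M/\Phi(S)$ vanishes there, and likewise over $c=0$, $ab\ne0$. Thus if $\delta h=0$, then $h$ is regular on $\Spec\Phi(S)$ outside codimension $2$. This variety is a hypersurface in $\AA^7$, hence Cohen--Macaulay, so $h\in\Phi(S)$.
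\end{pf}
The proof shows that $y_0$ has degree $4$ over $\La$. So $\Phi$ is injective on $S$ in weights below $8$, and this remains true after setting $a=d=0$.

\subsection{The sextic equations}\label{sec!sextics}
Fix $\ka\in\CC$ and put
\[p=c^2+\al b^2,\quad q=b^2+\be c^2,\quad F=y_1+\ka p,\quad G=y_2+\ka q.\]
The cubics $cp$ and $bq$ are coprime because $\De\ne0$. Extend $\Phi$ to a map $\Phi_\ka\colon S[z_1,z_2]\to M$ by
\begin{equation}\label{eq!Phi}
z_1=uF+aH,\qquad z_2=vG+dH.
\end{equation}

\begin{prop}\label{prop!sextics} The kernel of $\Phi_\ka$ contains sextics $E_1$, $E_2$ that reduce to (\ref{eq!Tprime}) modulo $(x)$.
\end{prop}
\begin{pf} Let $e=\rho^2+\be m^2+2mn+\al n^2+\ka$ and $\ep=e+\De mn$. Substituting (\ref{eq!line}) gives
\begin{gather*}
\bar y_0=mq+np,\qquad \bar F=pe+\De m^2q,\qquad \bar G=qe+\De n^2p,\\
\bar H=\De bc(\ka-\ep),\qquad\delta H=\De(np-mq).
\end{gather*}
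Using $p-\al q=\De c^2$, we deduce
\begin{equation}\label{eq!delta}
\delta z_1=cp\,\ep,\qquad\delta z_2=-bq\,\ep,\qquad\bar z_1=\bar\theta+bq\mu,
\end{equation}
where $\theta=\al dF+\De\ka abc-\De^2a^2d\in S$ and $\mu=m(\al e+\De m^2)$.

So $\delta$ kills $bqz_1+cpz_2$. It therefore kills each of
\begin{align*}
L_1&=bqz_1+cpz_2,&L_2&=(by_0-dp)z_1+apz_2,\\
L_3&=dqz_1+(cy_0-aq)z_2,&L_4&=(bG-\De dy_0)z_1+(cF-\De ay_0)z_2,
\end{align*}
since on the line (\ref{eq!line}) these are $1$, $m$, $n$ and $e-\De mn$ times $L_1$. Moreover $cp\mu=a(\al\bar F+\De^2a^2)$, so by (\ref{eq!delta}) it also kills
\[L_5=(z_1-\theta)^2+2a(\al F+\De^2a^2)z_2.\]
The symmetry $(u,a,b,\al,y_1,z_1)\leftrightarrow(v,d,c,\be,y_2,z_2)$ turns $L_5$ into a sixth such expression $L_6$. By Lemma \ref{lem!parity} there are unique sextics $K_j\in S$ with $L_j-K_j\in\ker\Phi_\ka$.

We only need $K_j$ modulo $(x)$, so set $a=d=0$. Then $z_1=uF$, $z_2=vG$, and $u^2$, $v^2$ are linear forms in $y_1$, $y_2$. With $\tau=bu-cv$, the identities
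\[y_0\tau=b^2u^2-c^2v^2,\qquad\tau^2=2b^2u^2+2c^2v^2-y_0^2\]
express $y_0\tau$ and $\tau^2$ as elements of $S$ that reduce to $0$ and $-y_0^2$. Since $qF-pG=\De y_0\tau$, we find
\begin{gather*}
2L_1=(qF+pG)y_0+\De y_0\tau^2,\quad 2L_2=F(y_0^2+y_0\tau),\quad 2L_3=G(y_0^2-y_0\tau),\\
L_4=y_0FG,\qquad L_5=u^2F^2,\qquad L_6=v^2G^2.
\end{gather*}
Hence $K_1,\dots,K_6$ reduce to
\[-\tfrac\De2y_0^3,\quad\tfrac12y_0^2y_1,\quad\tfrac12y_0^2y_2,\quad y_0y_1y_2,\quad y_1^2(y_1-\al y_2)/\De,\quad y_2^2(y_2-\be y_1)/\De.\]
We obtain $E_1$, $E_2$ from $L_5-K_5$, $L_6-K_6$ by adding constant multiples of the $L_j-K_j$ with $j\le4$.
\end{pf}

\begin{rmk}\rm For $\ka=0$, replace $u,v$ by $u+\al d$, $v+\be a$. Then (\ref{eq!y}) and (\ref{eq!Phi}) become the map of \cite[Theorem 4.1]{C2}, up to a change of coordinates on the target. The ``only if'' part of that theorem would force $\ka=0$, but its proof discards the contribution of the last four columns of the coefficient matrix. The reader can test this directly. For $\al=\be=0$ and any $\ka$, the following identity holds in $M$:
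\begin{multline*}
z_1^2+2(a^2d-\ka abc)z_1+2a^3z_2=y_1F^2-4a^2y_2F+a^2y_1y_2\\
-2\ka acy_0F-\ka a^2(y_0^2-b^2y_1-c^2y_2-8abcd).
\end{multline*}
\end{rmk}

\subsection{Unprojection}
Let $\cB=S[z_1,z_2]/(E_1,E_2)$, with $E_i$ as in Proposition \ref{prop!sextics}. It is free over $S$, and $B=\cB/(x)$ is a subring of $R$. So $\cB$ is a $7$-dimensional Gorenstein domain with $\omega_\cB=\cB(-4)$. Put
\[I=\ker(\Phi_\ka\colon\cB\to M),\qquad N=\{h\in\Frac\cB:hI\subset\cB\}.\]

\begin{prop}\label{prop!unproj} The ring $\cR_\ka=\cB[N]$ is an extension of $R$, and its projection is $(\cB,\Phi_\ka)$.
\end{prop}
\begin{pf} \emph{Step (1) The module $N$.} The cokernel $C=M/\Phi_\ka(\cB)$ has dimension at most $4$. Indeed, over $bc\ne0$ the map $\delta$ identifies $M/\Phi(S)$ with $\CC[x,1/bc][\ep]$, so by (\ref{eq!delta}), $C$ is a quotient of $\CC[x,1/bc]$. By the proof of Lemma \ref{lem!parity}, the rest of its support lies over a surface in $\AA^4$.

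Hence $\Ext^i_\cB(C,\cB)=0$ for $i\le2$. Since $\omega_M=M(-6)$, duality gives
\begin{equation}\label{eq!N}
N/\cB=\Ext^1_\cB(\cB/I,\cB)=\Ext^1_\cB(M,\cB)\cong M(-2).
\end{equation}
The sequence $0\to\cB\to N\to M(-2)\to0$ does not split, as $N$ is torsion free. So its class is a generator, of weight $0$, of $\Ext^1_\cB(M(-2),\cB)\cong M$. This module is free over $\CC[x]$ and the other $\Ext^i$ vanish, so its formation commutes with reduction modulo $(x)$. Lemma \ref{lem!proj}, applied to $R$ itself, also gives a nonsplit extension of $\CC[u,v](-2)$ by $B$. The two classes are proportional, and so
\[N/(x)N\cong N_1(R).\]
Choose lifts $y_3,z_3,z_4,w\in N$ that map to $1,u,v,uv$ in $M(-2)$.

\medskip\noindent\emph{Step (2) Adjoining $y_3$.} Let $Y$ be a variable of weight $2$, and consider the $\cB[Y]$-module
\[\cR=N[Y]\,/\,(Y-y_3)\cB[Y].\]
Filtered by degree in $Y$, it has pieces $N$ and $(N/\cB)Y^j$ for $j\ge1$. So $\cR$ is free over $\CC[x]$. By the basis (\ref{eq!first}), (\ref{eq!second}), the map $Y\mapsto y_3$ identifies $\cR/(x)\cR$ with $R$. Thus $\cR$ is a finite Cohen--Macaulay $\cB[Y]$-module of dimension $7$. It is torsion free over $\cB$, as one sees from terms of lowest order in $x$. Hence $\cR=\sum_jy_3^jN\subset\Frac\cB$.

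The module $\cR/\cB[y_3]$ is a quotient of $C[Y]$, so it has dimension at most $5$. Being Cohen--Macaulay, $\cR$ is therefore the intersection of the localisations of $\cB[y_3]$ at its primes of height $1$. In particular it is a ring, so $\cR=\cR_\ka$. The identification of $\cR/(x)$ with $R\subset\Frac B$ is $B$-linear and preserves $1$, so it respects products.

\medskip\noindent\emph{Step (3) The projection of $\cR_\ka$.} The monomial basis of $N$ shows that its elements of weight $5$ have order at least $3$ at $P$. These include $y_3z_1$ and $y_3z_2$, so $z_1,z_2\in N_0$. Lemma \ref{lem!proj} then gives $N_0=\cB$ and $N_1=N$. Both $\ini_1$ and (\ref{eq!N}) make $N/\cB$ into a $\cB$-algebra with unit $y_3$. These structures coincide, since $N/\cB$ is torsion free of rank $1$ over $\cB/I$. They have the same coordinates $x,u,v$, so $\Phi=\Phi_\ka$.
\end{pf}

\subsection{Classification}
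\begin{prop}\label{prop!unique} Let $\cR$ be an extension in four variables whose invariants $a,b,c,d$ are linearly independent. Then $\cR\cong\cR_\ka$ for exactly one $\ka$.
\end{prop}
\begin{pf} \emph{Step (1) The map $\Phi$.} Use the notation of Section \ref{sec!sextics} with $\ka=0$. By Lemma \ref{lem!z} and (\ref{eq!delta}), there are cubic forms $\gam_i$ in $x$ such that
\[\delta z_1=cp\,\ep+\gam_1,\quad\delta z_2=-bq\,\ep+\gam_2,\quad\bar z_1=\bar\theta+bq\mu+r_1\bar u+r_2\bar v.\]
Write $E_1=z_1^2+\nu z_1+\nu'z_2+\nu''$. Applying $\delta$ gives
\[(2\bar z_1+\bar\nu)\,\delta z_1+\bar\nu'\,\delta z_2=0\quad\text{in }\CC(x)[e].\]
Evaluate at the root $e=\gam_2/bq-\De mn$ of $\delta z_2$, and consider poles along $c=0$. Those of $m,e,\bar u,\bar v$ are at most simple, and those of $\bar y_i$, $\bar\theta$, $\bar\nu$ are at most double. So $2\bar z_1+\bar\nu$ has just one term with a triple pole, namely $2\De bqm^3$, and it cannot vanish. Hence $\delta z_1$ has the same root, that is, $\gam_1/cp=-\gam_2/bq$.

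As $cp$ and $bq$ are coprime, this ratio is a constant $\ka$. It is an invariant of $\cR$, because $\delta z_1$ is. By Lemma \ref{lem!parity}, adding elements of $S$ to $z_1$, $z_2$ makes $\Phi=\Phi_\ka$.

\medskip\noindent\emph{Step (2) The equations.} We claim that every sextic $\nu z_1+\nu'z_2+\nu''$ in $\ker\Phi_\ka$, with $\nu,\nu',\nu''\in S$, is a linear combination of the $L_j-K_j$ with $j\le4$. By (\ref{eq!delta}),
\[cp\,\bar\nu=bq\,\bar\nu'.\]
The coefficients of $e$ in $\bar\nu$, $\bar\nu'$ are cubic forms in $x$, so they are a constant multiple of $(bq,cp)$. Remove them using $L_4$. Then $\nu$, $\nu'$ do not involve $y_1$, $y_2$, since $p$, $q$ have no linear syzygy.

Let $l$, $l'$ be the coefficients of $y_0$ in $\nu$, $\nu'$. Then $(cpl-bql')\bar y_0$ is a polynomial in $x$, while $\bar y_0=(abq+cdp)/bc$ is in lowest terms. So $b\mid l$ and $c\mid l'$, and we remove these terms using $L_2$, $L_3$. Now $\nu,\nu'\in\CC[x]$, and we remove them using $L_1$. What remains is a sextic in $S\cap\ker\Phi$, which is zero. This proves the claim.

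Since $K_1,\dots,K_4$ are independent modulo $(x)$, the claim shows that $E_1$, $E_2$ are determined by their reductions. So $\cB$ is the ring of Proposition \ref{prop!unproj}. Finally $I=N_{-1}$, so $N_1I\subset\cB$ and $\cR=\cB[N_1]\subset\cR_\ka$. These two rings have the same Hilbert series, so they are equal.
\end{pf}

\section{Singular points of the extensions}\label{sec!sing}
When $a,b,c,d$ are independent, a singular point comes from a triple point of the unprojection divisor.

\begin{prop}\label{prop!triple} The $7$-fold $\Spec\cR_\ka$ has a point, other than the vertex, whose tangent space has dimension at least $8$.
\end{prop}
\begin{pf} \emph{Step (1) A triple point.} Let $P'\in\Spec\cB$ be a point with
\[b=c=y_0=y_1=y_2=z_1=z_2=0\]
and $(a,d)$ general. The conics $y_1=0$, $y_2=0$ of (\ref{eq!y}) meet with total multiplicity $4$ in the $(u,v)$-plane. They are transversal at the origin, where $H\ne0$. At any other common point $uv\ne0$, and there the equations express $(a,d)$ as a function of $(u,v)$. By generic smoothness there are three such points, all transversal. They are not collinear, since the conics have no common component, and $H$ vanishes at them by (\ref{eq!H}). By (\ref{eq!Phi}), they are exactly the preimages of $P'$ in $\Spec M$.

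Let $\Oh$ be the complete local ring of the hypersurface $(E_1=0)\subset\AA^9$ at $P'$, and put $\zeta=dz_1-az_2$. The formulas for the $L_j$ give
\[(\partial E_1/\partial z_1,\ \partial E_1/\partial z_2)=2\De^2a^2(d,a)\quad\text{at }P'.\]
So $\Oh$ is regular of dimension $8$, with coordinates $x,F,G,y_0,\zeta$. Near the $i$th preimage, $u$ and $v$ are power series $u_i$, $v_i$ in the local coordinates $x,F,G$. The corresponding branch of the image has ideal $I_i=(\xi_i,\eta_i)\subset\Oh$, where
\[\xi_i=y_0-bu_i-cv_i,\qquad\eta_i=\zeta-dFu_i+aGv_i.\]
These six functions have independent differentials, because the three points are not collinear. Hence
\[E_2\in I_1\cap I_2\cap I_3=I_1I_2I_3.\]
In particular the normal local domain $(\hB,\fm)=\Oh/(E_2)$ has embedding dimension $8$.

\medskip\noindent\emph{Step (2) Its unprojection.} Write $E_2$ as a trilinear form in the three pairs $(\xi_i,\eta_i)$, with coefficients in $\Oh$. For each $i$ this gives $E_2=h_i\xi_i+h_i'\eta_i$ with $h_i,h_i'\in\fm^2$. Put
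\[\psi_i=h_i/\eta_i=-h_i'/\xi_i\in\Frac\hB.\]
By (\ref{eq!N}), the completion of $N/\cB$ is $\bigoplus_i\Ext^1(\Oh/I_i,\hB)$, and $\psi_i$ generates the $i$th summand. So $\cR_\ka\otimes_\cB\hB=\hB[\psi_1,\psi_2,\psi_3]$. The function $\psi_i$ has a pole along $V(I_i)$ and nowhere else, and $\psi_iI_i\subset\fm^2$. If we write
\[E_2=e_{11}\xi_1\xi_2+e_{12}\xi_1\eta_2+e_{21}\eta_1\xi_2+e_{22}\eta_1\eta_2,\qquad e_{jk}\in I_3,\]
then $\psi_1\psi_2=e_{12}e_{21}-e_{11}e_{22}$. Thus $\psi_i\psi_j\in\fm^2$ for $i\ne j$, and
\[J=\fm^2+\sum_i\sum_{k\ge1}\hB\psi_i^k\]
is an ideal of $\hB[\psi_1,\psi_2,\psi_3]=\hB+J$.

We claim that $J\cap\hB=\fm^2$. Suppose that $\sum_{i,\,k\ge1}c_{ik}\psi_i^k\in\hB$. This sum has no pole along $V(I_i)$, so the coefficient $c_{ik}$ of the highest power of $\psi_i$ lies in $I_i$. Then $c_{ik}\psi_i\in\fm^2$, which lets us lower that power. By induction the sum lies in $\fm^2$, as claimed. Therefore $\cR_\ka$ surjects onto $\hB/\fm^2$, and this gives the required point over $P'$.
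\end{pf}

When $a,b,c,d$ are dependent, we restrict to a line on which they all vanish.

\begin{prop}\label{prop!degenerate} Let $\cR$ be an extension in one variable $x$ with $a=b=c=d=0$. Then $\cR$ is trivial modulo $x^2$, and $\Spec\cR/(x-1)$ has a point whose tangent space has dimension $9$.
\end{prop}
\begin{pf} Here $\Phi(y_0)=0$ and $u^2,v^2\in\La$. In the notation of Lemma \ref{lem!z}, the coefficient of $uv$ in $\Phi(E_1)$ is $2r_2(y_1+r_1)$. So $r_2=0$, and likewise $r_3=0$. Rename $y_1+r_1$, $y_2+r_4$ as $y_1$, $y_2$. Then $z_1=uy_1$ and $z_2=vy_2$ in $M$, so
\[\ker\Phi=(y_0),\qquad\Phi(\cB)=\La\left<1,\ uy_1,\ vy_2,\ uvy_1y_2\right>.\]

The quartic $K=\ini_{-1}(y_0)$ reduces to $y_1y_2$ modulo $x$, since $y_0y_3=y_1y_2$ in $R$. Also $y_0N_1\subset\cB$, so $KM=\Phi(y_0N_1)\subset\Phi(\cB)$. The coefficients of $uv$ in $K,Ku,Kv,Kuv$ are then divisible by $y_1y_2$, which forces $K=y_1y_2$. So $y_0N_1=\Phi^{-1}(y_1y_2M)$, and $\cR$ is generated over $\cB$ by
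\begin{equation}\label{eq!fractions}
y_1y_2/y_0,\quad y_2z_1/y_0,\quad y_1z_2/y_0,\quad z_1z_2/y_0.
\end{equation}

In $\cB$ write $z_1^2=ly_1^2+y_0h$, where $l\in\La$ represents $u^2$. Then
\[y_2^2h/y_0=(y_2z_1/y_0)^2-l\,(y_1y_2/y_0)^2\]
lies in $\cR$, and it lies in $N_1$ because $\ord y_0=4$. Hence $y_2^2\Phi(h)\in y_1y_2M$, so $y_1$ divides $\Phi(h)$. This means that $h\in(y_0,y_1)S+\la xz_1$ for some $\la\in\CC$. Replace $z_1$ by $z_1-\la xy_0/2$, and treat $z_2$ in the same way. The equations of $\cB$ now have the form
\[z_i^2\in(y_0,y_i)^2\,\CC[x^2,y_0,y_1,y_2].\]
Neither these nor (\ref{eq!fractions}) involve odd powers of $x$. So $\cR$ is obtained by base change from $\CC[x^2]$, and it is trivial modulo $x^2$.

Now set $x=1$, and put $y_i=y_0y_i'$, $z_i=y_0z_i'$ for $i=1,2$. Dividing the two equations by $y_0^2$ defines a ring $B'\supset\cR/(x-1)$, which is free over $\CC[y_0,y_1',y_2']$ with basis $1,z_1',z_2',z_1'z_2'$. The nine generators of $\cR/(x-1)$ are $y_0$ times
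\[1,\quad y_1',\quad y_2',\quad z_1',\quad z_2',\quad y_1'y_2',\quad y_2'z_1',\quad y_1'z_2',\quad z_1'z_2'.\]
They lie in $y_0B'$ and are linearly independent modulo $y_0^2B'$. So they generate a maximal ideal, and are independent modulo its square.
\end{pf}

\begin{pfmainthm} If an extension is trivial modulo $x^2$ along a line, then $a,b,c,d$ vanish on that line. Proposition \ref{prop!degenerate} gives the converse. So an extension is nondegenerate exactly when $a,b,c,d$ are independent.

For (I), let $W_\ka=\Proj\cR_\ka$, which is a nondegenerate extension by Proposition \ref{prop!unproj}. Since $\cR_\ka$ is flat over $\CC[x]$ with fibre $R$, it is normal and Gorenstein with canonical module $\cR_\ka(-4)$, and $W_\ka$ is quasismooth along $T$. A point with nontrivial stabiliser has $x=0$, so it is one of the ten nodes of $T$. There $-1$ changes the signs of all six local coordinates.

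Part (II) is Proposition \ref{prop!unique}.

For (III), suppose that $W$ is a quasismooth Fano $6$-fold satisfying (\ref{eq!tower}). Kawamata--Viehweg vanishing and Serre duality give $H^i(W,\Oh_W(k))=0$ for $0<i<6$ and all $k$. So $\cR=\bigoplus_kH^0(W,\Oh_W(k))$ is Cohen--Macaulay, and the equations $x$ of the $H_i$ form a regular sequence. The quotient $\cR/(x)$ is Cohen--Macaulay and agrees with $R$ away from the vertex, so it equals $R$. Thus $\cR$ is an extension. If it is nondegenerate, then (II) and Proposition \ref{prop!triple} give a singular point of the $7$-fold $\Spec\cR$ away from the vertex. If it is degenerate, Proposition \ref{prop!degenerate} gives one. Either case contradicts quasismoothness.
\end{pfmainthm}

\section{Surfaces of general type}
It remains to prove Corollary \ref{cor!surfaces}, which needs quasismoothness only along $T$.

\begin{pfcor} Three independent hyperplanes of weight $1$ cut $W_\ka$ in a $3$-fold $V$ that is quasismooth along the ample divisor $T$. So $V$ has finitely many singular points. The coordinates $x$ and $y_i$ have no common zero on $V$, so $|2A|$ is free. By Bertini's theorem its general member $Y$ is nonsingular, and $K_Y=A|_Y$ is ample by adjunction. Then $K_Y^2=2A^3=2(A|_T)^2=2$. The graded ring of $Y$ is Cohen--Macaulay with one generator of weight $1$, so $q=0$ and $p_g=1$.
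\end{pfcor}

\end{document}
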